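\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\re}{Re}

\title{On real nodes of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the maximal number of real nodes of a hyperbolic surface of degree $d$ in $\PP^3$ lies between $d^3/4-O(d^2)$ and $d^3/3$, and that $3d^3/16-O(d^2)$ nodes can lie in the boundary of the hyperbolicity region. For large $d$, both lower bounds exceed the maximum for symmetric determinantal surfaces. In degree four, we list all possible arrangements of real nodes.
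\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A real surface $X\subset\PP^3$ is \emph{hyperbolic} with respect to a real point $e\notin X$ if each real line through $e$ meets $X$ at real points only. The component of $\R\PP^3\smallsetminus X_\R$ containing $e$ is convex; it is called the \emph{hyperbolicity region}. These are the characteristic surfaces of hyperbolic differential operators in three space variables, and their real singular points are the multiple characteristics, see~\cite{ABG}.

The basic examples are \emph{spectrahedral symmetroids}, given by the determinant of a real symmetric $(d\times d)$-matrix of linear forms which is definite at~$e$. Their real singular points are matrices of corank at least two. Such matrices form a variety of degree $\binom{d+1}3$, see~\cite{HT}. Hence, a spectrahedral symmetroid has at most $\binom{d+1}3\sim d^3/6$ real nodes. Answering a question of Sturmfels, Degtyarev and Itenberg~\cite{DI} found all ways in which the real nodes of a transversal quartic symmetroid can be distributed on and off the boundary of the hyperbolicity region. Another proof is found in~\cite{ORSV}, and quintics are treated in~\cite{BKK}.

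In the plane, every hyperbolic curve is a definite symmetric determinant~\cite{HV}. For surfaces this is no longer true, and comparing the two classes is a central theme of convex algebraic geometry; see~\cite{KN} for recent progress. Here, we ask whether hyperbolicity alone imposes the same restrictions on the nodes as a determinantal equation does. The answer is negative in every degree $d\ge4$, and the difference is of order~$d^3$.

\subsection{Principal results}
We consider hyperbolic surfaces with finitely many real singular points. Unless stated otherwise, no condition is imposed on the imaginary singular points.

\begin{theorem}\label{th.main}
Let $d\ge2$. If a hyperbolic surface of degree $d$ has finitely many real singular points, their number is at most
\[
\tfrac13(d-1)(d^2-2d+3).
\]
There exists a hyperbolic surface of degree $d$ whose real singular locus consists of
\[
d\bigl\lfloor\tfrac14(d-1)^2\bigr\rfloor+\bigl\lfloor\tfrac12d\bigr\rfloor
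\]
nodes.
\end{theorem}

This theorem is proved in Subsections~\ref{proof.upper} and~\ref{proof.lower}. The second number exceeds $\binom{d+1}3$ by at least $\frac1{12}d(d-2)(d-4)$. The first few values are as follows:
\[
\begin{array}{l|rrrrrrr}
d&2&3&4&5&6&7&8\\\hline
\text{bound for symmetroids}&1&4&10&20&35&56&84\\
\text{construction}&1&4&10&22&39&66&100\\
\text{upper bound}&1&4&11&24&45&76&119
\end{array}
\]

The next statement deals with the hyperbolic counterpart of Sturmfels' question, where all nodes are required to lie on the convex body.

\begin{theorem}\label{th.boundary}
There exist hyperbolic surfaces of all large degrees $d$ whose real singular locus consists of $\frac3{16}d^3-O(d^2)$ nodes, all lying in the boundary of the hyperbolicity region.
\end{theorem}

Thus, for large $d$, the boundary alone can carry more nodes than a whole spectrahedral symmetroid of the same degree. This theorem is proved in Subsection~\ref{proof.boundary}.

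For quartics, the answer is complete; it is proved in Subsection~\ref{proof.quartics}.

\begin{theorem}\label{th.quartics}
Consider hyperbolic quartics all of whose complex singular points are nodes. Such a quartic with $m\ge0$ real nodes in the boundary of the hyperbolicity region and $n\ge0$ other real nodes exists if and only if $m+n\le10$ or $(m,n)$ is one of the pairs $(8,3)$, $(5,6)$.
\end{theorem}

\begin{remark}
The upper bound of Theorem~\ref{th.main} is therefore sharp for $d\le4$. We do not determine the maximum for $d\ge5$, and the gap between the leading coefficients $\frac14$ and $\frac13$ remains open. For comparison, general real surfaces can have $\frac5{12}d^3-O(d^2)$ real nodes~\cite{BLS}, and Miyaoka's bound~\cite{Miyaoka} has leading coefficient~$\frac49$. Hence, hyperbolicity does restrict the number of real nodes, but less than a determinantal equation.
\end{remark}

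\subsection{Contents of the paper}
In Section~\ref{S.hyp}, we give a local criterion for hyperbolicity and derive the upper bound from the Petrovsky--Oleinik inequality. In Section~\ref{S.many}, we perturb a union of cones of revolution. This construction combines two classical ideas: Chmutov's matching of the critical values of a polynomial in two variables with those of a Chebyshev polynomial~\cite{Chmutov}, and Brusotti's independent perturbation of the nodes of a plane curve~\cite{Brusotti}. Theorem~\ref{th.boundary} is proved in Section~\ref{S.boundary} by perturbing a double surface. Finally, Section~\ref{S.quartics} treats quartics, using the description of their period domain given in~\cite{DI}.

\section{Hyperbolic surfaces}\label{S.hyp}

The goal of this section is the upper bound in Theorem~\ref{th.main}.

\subsection{Multiple roots}
We use homogeneous coordinates $[t:x:y:z]$ with $e=[1:0:0:0]$ and let $v=(x,y,z)$. A real form $f$ of degree $d$ with $f(e)\ne0$ is hyperbolic if, for each $v\in\R^3$, the polynomial $f(\cdot,v)$ has real roots $\lambda_1(v)\ge\dots\ge\lambda_d(v)$. The hyperbolicity region is the image of the set $\{t>\lambda_1(v)\}$. We write $f_t$ and $f_{tt}$ for the derivatives in~$t$.

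A real point $[t:v]$ of the surface $X=\{f=0\}$ is singular if and only if $t$ is a multiple root of $f(\cdot,v)$. Indeed, assume that $t$ is a root of multiplicity $m\ge2$ and the derivative of $f$ along some vector $w\in\R^3$ is nonzero. Then $m$ roots of $f(\cdot,v+\eps w)$ have the form $t+(c\eps)^{1/m}(1+o(1))$ with $c\ne0$. For a suitable sign of $\eps$, they are not all real.

By a \emph{box} we mean a closed neighborhood $U=I\times D$ of a point of $\R\PP^3\smallsetminus e$, where $t$ runs over a segment $I$ and $v$ runs over a small disc $D\subset\R^3$ transversal to the rays from the origin.

Let $f_0$ be a hyperbolic form whose roots have multiplicity at most two for all $v\ne0$. Cover its real singular locus by the interiors of finitely many small boxes such that, in each of them, $(f_0)_{tt}$ has a constant sign $s=\pm1$ and $(f_0)_t$ has opposite signs at the two ends of~$I$. For a form $f$ close to $f_0$, each box gives rise to a smooth function
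\[
\mu_U\colon D\to\R,\qquad \mu_U(v)=\min_{t\in I}sf(t,v).
\]

\begin{lemma}\label{criterion}
Assume that $f$ is sufficiently close to $f_0$ and $\mu_U\le0$ for each box $U$ of the covering. Then $f$ is hyperbolic. Its real singular points lie in the boxes and correspond to the zeros of the functions $\mu_U$. A zero which is a nondegenerate maximum corresponds to a node.
\end{lemma}

\begin{proof}
Suppose that forms $f_n\to f_0$ satisfy the assumption and $f_n(\cdot,v_n)$ has a pair of imaginary roots. Passing to a subsequence, we can assume that $v_n\to v\ne0$ and the pair converges to a double root of $f_0(\cdot,v)$, which is interior to a box $I\times D$. Since $\mu_U\le0$, the polynomial $f_n(\cdot,v_n)$ also has two real roots in $I$, counted with multiplicity. Then $f_0(\cdot,v)$ has four roots in $I$, which is impossible, as $sf_0(\cdot,v)$ has positive second derivative on $I$.

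By compactness, all multiple roots of $f$ lie in the boxes, and there they are detected by $\mu_U=0$. In appropriate local coordinates $(t',v)$ one has $sf=t'^2+\mu_U(v)$, which implies the last statement.
\end{proof}

\subsection{The upper bound}\label{proof.upper}
For a nonsingular real surface $Y\subset\PP^3$ of degree $d$, the Petrovsky--Oleinik inequality~\cite{PO} (see also~\cite[\S2.4]{DK}) states that
\begin{equation}\label{eq.PO}
\chi(Y_\R)\ge2-h^{1,1}(Y),\qquad h^{1,1}(Y)=\tfrac13d(2d^2-6d+7).
\end{equation}

Let $X=\{f=0\}$ be hyperbolic, with real singular points $p_1,\dots,p_N$, and let $m_i\ge2$ be the multiplicities of the corresponding roots. Let $g$ be a generic small real perturbation of $(t^2+x^2+y^2+z^2)f_{tt}$. Then the surface $\{g=0\}$ is nonsingular, $g(p_i)\ne0$ for all $i$, and $gf_{tt}>0$ at $p_i$ whenever $m_i=2$. The surface $Y=\{f+\eps g=0\}$ is nonsingular for all small $\eps>0$. We estimate $\chi(Y_\R)$.

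Surround the points $p_i$ by disjoint boxes $U_i=I\times D$ in which $g\ne0$. We choose them so that, for each $v\in D$, exactly $m_i$ roots lie in $I$, none of them is an endpoint, and they are distinct unless $v$ is the center of $D$.

The disjoint union of the graphs of $\lambda_1,\dots,\lambda_d$ over the unit sphere has Euler characteristic $2d$, and the antipodal map acts on it freely. The part of $X_\R$ outside the boxes is obtained from the quotient by removing $\sum m_i$ discs. Hence, its Euler characteristic is $d-\sum m_i$. The same holds for the part of $Y_\R$ outside the boxes.

The complement $U_i\smallsetminus X_\R$ has two outer components, which are contractible, and $m_i-1$ inner ones, each homotopy equivalent to a circle. The sign of $f/g$ alternates from one component to the next. Let $a_i$ be the number of outer components in which $f/g<0$. For small $\eps$, the set
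\[
W=U_i\cap\{f/g\le-\eps\}
\]
is a compact $3$-manifold. By semialgebraic triviality, it is homotopy equivalent to $U_i\cap\{f/g<0\}$. Thus, $\chi(\partial W)=2\chi(W)=2a_i$. On the other hand, $\partial W$ is the union, along circles, of $Y_\R\cap U_i$ and $W\cap\partial U_i$, and the latter set consists of $a_i$ discs and several annuli. It follows that $\chi(Y_\R\cap U_i)=a_i$.

If $m_i=2$, then $a_i=0$ by the choice of $g$. If $m_i=3$, then $a_i=1$, and if $m_i\ge4$, then $a_i\le2$. In all cases $a_i\le m_i-2$, so that $\chi(Y_\R)\le d-2N$. In view of~\eqref{eq.PO},
\[
N\le\tfrac12\bigl(h^{1,1}(Y)+d-2\bigr)=\tfrac13(d-1)(d^2-2d+3).
\]
This proves the first statement of Theorem~\ref{th.main}.\qed

\section{Surfaces with many real nodes}\label{S.many}

In this section, we prove the existence part of Theorem~\ref{th.main}. From now on, we let $\zeta=x+\sqrt{-1}\,y=re^{\sqrt{-1}\,\theta}$, so that $r^2=x^2+y^2$.

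\subsection{A union of cones}
Let $k=\lfloor d/2\rfloor$. Pick generic real numbers $a_i$, $b_i$ and consider the hyperbolic form
\[
P=t^{d-2k}\prod_{i=1}^k\bigl((t-a_iz)^2-b_i^2r^2\bigr).
\]
Away from the axis $\{r=0\}$, we normalize the coordinates by $r=1$. The triples $(t,z,\theta)$ and $(-t,-z,\theta+\pi)$ then represent the same point of $\R\PP^3$.

After this normalization, $P$ is a polynomial in $(t,z)$. It defines $d$ lines in $\R^2$, no three of them concurrent, with exactly $k$ parallel pairs. The set $\Sigma$ of their intersection points has cardinality
\begin{equation}\label{eq.Sigma}
|\Sigma|=\binom d2-k=2\bigl\lfloor\tfrac14(d-1)^2\bigr\rfloor.
\end{equation}
It is symmetric about the origin and does not contain the origin. For $p\in\Sigma$, denote by $s_p=\pm1$ the sign of $P_{tt}(p)$; one has $s_{-p}=(-1)^ds_p$.

The real singular locus of the surface $\{P=0\}$ consists of the circles lying over $\Sigma$ and the $k$ vertices $[a_i:0:0:1]$. All roots have multiplicity at most two.

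Let $\mathcal H$ be the space of real polynomials $H(t,z)$ of degree at most $d-2$ satisfying $H(-t,-z)=(-1)^dH(t,z)$. The homogenization $r^{d-2}H(t/r,z/r)$ involves even powers of $r$ only. Hence, it is a form in $t,x,y,z$, which we also denote by~$H$.

\begin{lemma}\label{independent}
Any function $c\colon\Sigma\to\R$ satisfying $c(-p)=(-1)^dc(p)$ is the restriction of an element of $\mathcal H$.
\end{lemma}

\begin{proof}
The product of the $d-2$ lines not passing through a point $p\in\Sigma$ vanishes on $\Sigma\smallsetminus p$ and does not vanish at $p$. Hence, $c$ is the restriction of a polynomial $H$ of degree at most $d-2$. Replace $H$ with $\frac12\bigl(H(t,z)+(-1)^dH(-t,-z)\bigr)$.
\end{proof}

\subsection{The perturbation}\label{proof.lower}
Consider the forms
\[
f=P+\eps\,(r^2H+\re\zeta^d),\qquad H\in\mathcal H.
\]
For $r=1$, one has $f=\varphi(t,z)+\eps\cos d\theta$, where $\varphi=P+\eps H$.

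For $H$ bounded and $\eps$ small, $\varphi$ has a unique critical point near each $p\in\Sigma$, and it is a nondegenerate saddle. Its critical value has the form $\eps c_p(\eps,H)$, where $c_p$ is smooth, $c_p(0,H)=H(p)$, and $c_{-p}=(-1)^dc_p$. By Lemma~\ref{independent} and the implicit function theorem, there is a smooth family $H=H_\eps$ such that
\begin{equation}\label{eq.tuning}
c_p(\eps,H_\eps)=-s_p\quad\text{for all }p\in\Sigma.
\end{equation}
We take $H=H_\eps$ with $\eps>0$ small and apply Lemma~\ref{criterion} to $f_0=P$.

In a box centered on the circle over $p\in\Sigma$, one has
\[
\mu_U(z,\theta)=\nu(z)+s_p\eps\cos d\theta,\qquad \nu(z)=\min_{t\in I}s_p\varphi(t,z).
\]
The second derivative $\nu''$ equals the Hessian determinant of $\varphi$ divided by $s_p\varphi_{tt}$. If the box is small, this is negative, uniformly in $\eps$. The maximum of $\nu$ is attained at the saddle, and it equals $-\eps$ by~\eqref{eq.tuning}. Hence, $\mu_U\le0$, with equality precisely when $z$ is the coordinate of the saddle and $\cos d\theta=s_p$. This gives $d$ values of $\theta$ for each $p$, and all these zeros are nondegenerate maxima. Since each point of $\R\PP^3$ is counted twice, we obtain $d\,|\Sigma|/2$ nodes.

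In a box centered at a vertex, we normalize the coordinates by $z=1$. Near the vertex,
\[
sf=u\cdot\bigl((t-a_i)^2-b_i^2r^2\bigr)+\eps\,O(r^2)
\]
for a positive function $u$ independent of $\eps$. Thus, $\mu_U\le sf(a_i,v)\le-cr^2$ for some $c>0$, and $\mu_U=0$ at $r=0$. Hence, the vertex remains a node, and it is the only singular point in the box.

By Lemma~\ref{criterion}, the form $f$ is hyperbolic and its real singular locus consists of $d\,|\Sigma|/2+k$ nodes. In view of~\eqref{eq.Sigma}, this completes the proof of Theorem~\ref{th.main}.\qed

\section{Nodes in the boundary of the hyperbolicity region}\label{S.boundary}

The goal of this section is Theorem~\ref{th.boundary}. The nodes are obtained from the zeros of a nonnegative ternary form.

\subsection{Nonnegative forms}
A nonnegative ternary form of degree $2m$ with finitely many real zeros has at most $\frac32m(m-1)+1$ of them, see~\cite{CLR}. Forms with $\frac43m^2-O(m)$ zeros are constructed in~\cite{BDIM}. In Proposition~\ref{doubling} below, the coefficient $\frac43$ would only match the bound for symmetroids, so we need the following stronger statement. The auxiliary curve in its proof is a nodal version of Harnack's construction~\cite{Harnack}.

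\begin{lemma}\label{ternary}
For each even $m\ge4$, there is a nonnegative ternary form of degree $2m$ with exactly $m(m-3)+\binom{m-1}2$ zeros in $\R\PP^2$, all of them nondegenerate minima.
\end{lemma}

\begin{proof}
In this proof, $(x,y)$ are affine coordinates in the plane.

\smallskip
\emph{Step 1: a curve with solitary nodes.}
For $n\ge1$, let $\tau_n$ be the monic polynomial with $\tau_n(2\cos\theta)=2\cos n\theta$. For a small $\delta>0$, let $\xi_j=(x-(-1)^j)/\delta$ and
\[
g=\sum_{j=0}^mc_j(x)y^j,\qquad c_j(x)=a_j\delta^{m-j}p_j(\xi_j).
\]
Here, $p_0=\tau_m$, $p_m=1$, and $p_j=\tau_{m-j}+u_j$ for $0<j<m$, where $u_j$ is a small polynomial of degree at most $m-j-2$. The numbers $a_j>0$ are defined by
\[
a_0=a_1=1,\qquad a_{j-1}a_{j+1}=a_j^2(\delta/2)^{2(m-j)}.
\]
The polynomial $g$ has degree $m$.

For $|x|\le\frac12$, all ratios $c_{j-1}c_{j+1}/c_j^2$ tend to zero with $\delta$. Hence, $g(x,\cdot)$ has $m$ distinct real roots.

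Now, fix $0<j<m$ and consider the strip $|\xi_j|\le2$. Let $b_i=a_i\delta^{m-i}$ if $i\equiv j\bmod2$ and $b_i=a_i2^{m-i}$ otherwise. In the former case, $c_i=b_ip_i(\xi_j)$. In the latter case, $c_i=b_i(1+O(\delta))$; the sign is positive since $m$ is even. Furthermore, for $0<i<m$,
\[
\frac{b_{i-1}b_{i+1}}{b_i^2}=
\begin{cases}
1&\text{if }i\equiv j\bmod2,\\
(\delta/2)^{4(m-i)}&\text{otherwise}.
\end{cases}
\]
Put $\rho_j=b_{j-1}/b_j=b_j/b_{j+1}$ and $y=\rho_jY$. It follows that
\begin{equation}\label{eq.limit}
\frac{g}{b_j\rho_j^{\,j}Y^{j-1}}=Y^2+p_j(\xi_j)Y+1+O(\delta).
\end{equation}
For $Y\ne0$, the left hand side extends to $\delta=0$ as a smooth function of $\xi_j$, $Y$, $\delta$, and $u=(u_i)$.

For $\delta=0$ and $u=0$, the real zeros of~\eqref{eq.limit} with $|\xi_j|<2$ are $m-j-1$ solitary nodes. They lie over the critical points of $\tau_{m-j}$ and have $Y=\pm1$. At $\delta=0$, the critical values near these nodes depend on $u_j$ only, and their first order variations are the values $u_j(\xi_j)Y$, which can be prescribed arbitrarily. By the implicit function theorem, for each small $\delta$ one can choose $u$ so that all these critical values vanish. Then the curve $\{g=0\}$ has a set $\mathcal N$ of
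\[
\sum_{j=1}^{m-1}(m-j-1)=\binom{m-1}2
\]
solitary nodes, and the values of $g$ at $\mathcal N$ can be varied independently by varying~$u$.

\smallskip
\emph{Step 2: separating the nodes from the rest of the curve.}
Fix $0<\kappa<4$ greater than the squares of all critical points of $\tau_1,\dots,\tau_{m-1}$.

In the strip $\xi_1^2\le\kappa$, all $m$ roots of $g(x,\cdot)$ are accounted for by~\eqref{eq.limit} with $j=1,3,\dots,m-1$. Hence, all real zeros of $g$ in this strip belong to $\mathcal N$.

In the strip $\xi_0^2\le\kappa$, the values $j=2,4,\dots,m-2$ account for $m-2$ roots. Of the remaining two, one is $o(\rho_2)$ and the other has absolute value much greater than $\rho_{m-2}$, uniformly in the strip. Choose $\alpha,\beta>0$, depending on $\delta$, so that
\[
|\text{smallest root}|\ll\alpha\ll\rho_2,\qquad
\rho_{m-2}\ll\beta\ll|\text{largest root}|,
\]
and consider the sextic
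\[
L=(\xi_1^2-\kappa)\bigl((\xi_0^2-\kappa)y^2+\alpha^2+\beta^{-2}y^4\bigr).
\]
The second factor can be nonpositive only if $\xi_0^2<\kappa$ and $\alpha/2\le|y|\le2\beta$. On the line at infinity, the homogenization of $L$ is positive except at the two coordinate points, where that of $g$ does not vanish. Thus, for $\delta$ small, $L<0$ on $\mathcal N$ and $L>0$ at all other real points of the projective curve $\{g=0\}$. From now on, $\delta$ is fixed.

\smallskip
\emph{Step 3: the form.}
Let $Q$ be the product of $m-3$ distinct lines $x=\mathrm{const}$ in the strip $|x|\le\frac12$. Consider the polynomial
\[
h_0=g^2+\sigma^2LQ^2
\]
of degree $2m$, where $\sigma>0$ is small. Near a point of $\mathcal N$, choose the sign so that $\pm g$ has a minimum at this point, and let $\psi=|Q|\sqrt{-L}>0$. Then
\[
h_0=(\pm g-\sigma\psi)(\pm g+\sigma\psi).
\]
By the independence established in Step~1 and the implicit function theorem, one can change $u$ by $O(\sigma)$ so that, near each point of $\mathcal N$, the first factor has a nondegenerate minimum equal to zero. The second factor is then positive, and $h_0$ has a single nondegenerate zero there.

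On the rest of the set $\{L\le0\}\subset\R\PP^2$, the form $g$ is bounded away from zero, so that $h_0>0$ for $\sigma$ small. On $\{L>0\}$, one has $h_0\ge0$, and the zeros are the $m(m-3)$ transversal intersection points $g=Q=0$.
\end{proof}

\subsection{Perturbing a double surface}

\begin{proposition}\label{doubling}
Assume that a nonnegative ternary form $h_0$ of degree $2m$ has exactly $Z$ zeros in $\R\PP^2$, all nondegenerate. Then there is a hyperbolic surface of degree $4m$ whose real singular locus consists of $8mZ$ nodes, all in the boundary of the hyperbolicity region. Its real part is disjoint from the plane $\{t=0\}$.
\end{proposition}

\begin{proof}
Let $q=x^2+y^2+z^2$, fix a small $\eta>0$, and put
\[
g=\prod_{i=1}^m\Bigl(t^2-\frac qi\Bigr)+\eta\re\zeta^{2m}.
\]
This form is hyperbolic with simple roots. The real part of $S=\{g=0\}$ lies in the chart $t=1$ and consists of $m$ nested spheres, the innermost one being close to $\{q=1\}$.

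The restriction of $g$ to each of the two circles $C_\pm=\{q=1,\ z=\pm\frac12\}$ is a nonzero multiple of $\cos2m\theta$. Hence, each circle meets $S_\R$ transversally at $4m$ points, all in the innermost sphere. The same holds for any circle sufficiently close to $C_\pm$.

After a projective transformation, we can assume that the zeros of $h_0$ are as close to $[0:0:1]$ as we wish. Let
\[
h=h_0(t^2-q,\ 4z^2-t^2,\ t^2).
\]
The three quadrics have no common zeros in $\R\PP^3$. Therefore, $h$ is a nonnegative form of degree $4m$ whose real zero set consists of $2Z$ disjoint circles close to $C_\pm$. Its Hessian is positive definite in the directions transversal to these circles. It follows that $h|_{S_\R}$ has exactly $8mZ$ zeros, all nondegenerate and lying in the innermost sphere.

Let $f=g^2-\eps h$ with $\eps>0$ small, and apply Lemma~\ref{criterion} to $f_0=g^2$. If $\lambda(v)$ is the root of $g(\cdot,v)$ in a box $U$, then
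\[
\mu_U(v)\le f(\lambda(v),v)=-\eps h(\lambda(v),v)\le0.
\]
Thus, $f$ is hyperbolic, and $\mu_U$ can vanish only at the zeros of $h|_{S_\R}$. At such a point, $g=h=dh=0$. Hence, it is indeed a zero of $\mu_U$, and the inequality shows that it is a nondegenerate maximum. The two roots that coincide there are those arising from the innermost sphere, so the node lies in the boundary of the hyperbolicity region.
\end{proof}

\subsection{Proof of Theorem~\ref{th.boundary}}\label{proof.boundary}
If $d=4m$ with $m\ge4$ even, Lemma~\ref{ternary} and Proposition~\ref{doubling} give a surface with
\[
8m\bigl(\tfrac32m^2-\tfrac92m+1\bigr)=\tfrac3{16}d^3-\tfrac94d^2+2d
\]
nodes as required. For any other large $d$, start from the nearest smaller multiple of~$8$. Then add at most three large concentric spheres and, if $d$ is odd, the plane $\{t=0\}$. This changes neither the hyperbolicity region nor the real singular locus.\qed

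\section{Hyperbolic quartics}\label{S.quartics}

In this section, we prove Theorem~\ref{th.quartics} and write down a quartic with eleven real nodes.

\subsection{The period domain}
We use the following results of~\cite[\S3.3 and \S5.2]{DI}. Consider a nonsingular real quartic whose real part consists of two nested spheres, and let $L_+$ be the sublattice of its second homology fixed by the complex conjugation. It has signature $(1,11)$. A \emph{root} is a vector of square $-2$.

There is a reflection group of $L_+$, containing the reflections in all roots, whose fundamental polyhedron $\fS$ has walls $e_0,\dots,e_{13}$. The vectors $e_0$, $e_{10}$, $e_{11}$ are roots, and the others have square $-4$. The Coxeter scheme is the union of the tree
\[
\mathcal T:\qquad
e_{10}=e_{13}-e_1-e_2-\underset{\textstyle\begin{matrix}|\\e_4\end{matrix}}{e_3}-e_5-e_6-e_7-e_8-e_{12}=e_0
\]
and the path $e_{10}=e_9=e_{11}-e_0$, where $=$ stands for a double edge.

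Let $W$ be the group generated by the reflections in the ten $(-4)$-vectors of $\mathcal T$. It fixes $e_{11}$. The union $\fP=W\fS$ is again a Coxeter polyhedron. The roots defining its facets are $e_{11}$ and the elements of the orbits $We_0$ and $We_{10}$.

Call a set of roots \emph{admissible} if they are pairwise orthogonal, each of them defines a facet of $\fP$, and their rational span contains no other roots, up to sign. Consider degenerations to a nodal quartic in which all real nodes have invariant vanishing cycles; equivalently, the Euler characteristic of the real part drops by one at each real node. Then the following statements hold.
\begin{enumerate}
\item Under a suitable marking, the vanishing cycles of the real nodes form an admissible set.
\item Any admissible set is the full set of vanishing cycles of such a degeneration.
\item The cycle $e_{11}$ contracts the inner sphere to a point. A cycle in $We_0$ gives a common point of the two spheres, and a cycle in $We_{10}$ gives a node of the outer sphere.
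\end{enumerate}

\subsection{Proof of Theorem~\ref{th.quartics}}\label{proof.quartics}
Let $\{f=0\}$ be a nodal hyperbolic quartic, and let $g$ be as in Subsection~\ref{proof.upper}. By Lemma~\ref{criterion}, for small $\eps>0$ the form $f-\eps g$ is hyperbolic with simple roots. Thus, we obtain a degeneration as above, in which the inner sphere is not contracted.

Conversely, in such a degeneration, the inner sphere survives away from the nodes. The convex bodies that it bounds converge to a convex body with nonempty interior, as otherwise the limit quartic would contain a plane. The limit is hyperbolic with respect to any interior point of this body.

Hence, it suffices to decide when there is an admissible set consisting of $m$ roots in $We_0$ and $n$ roots in $We_{10}$. Clearly, $m+n\le11$.

Assume that $\mathcal T$ has a subscheme $B_m\sqcup B_n$, with the two chains starting at $e_0$ and $e_{10}$, respectively. Here, $B_1$ is a single vertex and $B_0$ is empty. The reflections in $(-2)$-vectors contained in the corresponding finite group are given by $m$ roots in $We_0$ and $n$ roots in $We_{10}$, all pairwise orthogonal. The reflection in any root of their rational span fixes the corresponding face of $\fS$ pointwise, and so belongs to this finite group. Therefore, these $m+n$ roots form an admissible set.

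For $m+n\le10$, such a subscheme is formed by the two ends of the long chain of $\mathcal T$. Removing $e_2$ from $\mathcal T$, one obtains $(m,n)=(8,3)$, and removing $e_5$, one obtains $(m,n)=(5,6)$.

Now, consider an admissible set of eleven roots in $We_0\cup We_{10}$. Pairwise orthogonal facets of a Coxeter polyhedron intersect, so the eleven facets meet at a point of $\fP$. Applying an element of $W$, we can assume that this point is a vertex of $\fS$. Let $\Gamma$ be its Coxeter scheme, which is elliptic with eleven vertices. The roots orthogonal to this point are, up to sign, the given eleven. They span a space of rank eleven; hence, each component of $\Gamma$ contains a vertex of square $-2$.

The product of each given root with $e_{11}$ is $0$ or $1$. In particular, $e_{11}\notin\Gamma$. If $e_9\in\Gamma$, then also $e_{10}\in\Gamma$, and $e_9+e_{10}$ is, up to sign, one of the given roots. This is impossible, since $(e_9+e_{10})\cdot e_{11}=2$.

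Thus, $\Gamma$ is obtained from $\mathcal T$ by removing one vertex, and each of its components contains $e_0$ or $e_{10}$. Being elliptic, such a component is a chain with at most one double edge. Hence, the vertex removed is $e_3$ or one of its neighbors. Removing $e_3$ isolates $e_4$, and removing $e_4$ leaves a chain with two double edges. The only remaining choices are $e_2$ and $e_5$.\qed

\begin{remark}
The pair $(8,3)$ of real nodes can be seen explicitly on the quartic
\[
(t^2-z^2-2r^2)^2=|\zeta^2-2z\bar\zeta|^2 .
\]
As an equation in $t^2$, it has two real roots with positive sum. Their product is $z^4+3r^4+4zr^3\cos3\theta$, which is nonnegative by the inequality of arithmetic and geometric means. Hence, the quartic is hyperbolic. The three zeros of this product give three nodes in the plane $\{t=0\}$. Each of the four solutions of $\zeta^2=2z\bar\zeta$ in $\R\PP^2$ gives two nodes in the boundary of the hyperbolicity region.
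\end{remark}

\end{document}
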